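# Quasistatic evolution for gradient damage coupled with perfect plasticity: the $H^1$ model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of Balanced Viscosity solutions and of energetic solutions for the Alessi–Marigo–Vidoli model of incomplete damage and perfect plasticity, in every dimension. The model has its original gradient term $\int|\nabla z|^2$ and includes the cumulated plastic strain. The proof has two new ingredients. The first is a Reshetnyak theorem for plastic strains with weights in $W^{1,\gamma}$, for any $\gamma>1$; it solves a problem of Crismale and Orlando. The second is a chain rule that needs neither continuity of the damage nor higher integrability of the strain. The results also cover three-dimensional phase-field fracture and answer two questions of Crismale, Lazzaroni and Rossi.

## 1. Introduction

Alessi, Marigo and Vidoli [1] model ductile fracture by the total energy
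$$\int_\Omega\Big(\tfrac12\mathbb C(z)e:e+\tfrac12|\nabla z|^2+W(z)\Big)dx+\int b(z)\,dm .$$
Here $Eu=e+p$ splits the strain into elastic and plastic parts, the damage variable $z$ decreases in time, and $m=\int_0^t|\dot p|$ is the cumulated plastic strain. The difficulty is that $p$ and $m$ are measures, while $z\in H^1$ need not be continuous.

**Previous results.** To my knowledge, the best known results are the following.

* *Energetic solutions* exist when $H^1$ is replaced by $W^{1,\gamma}$ with $\gamma>n$ (Crismale [4]) or $\gamma=n$ (Crismale–Orlando [7]). For $\gamma<n$, which includes $H^1$ in three dimensions, the obstacle is lower semicontinuity of the plastic dissipation. This was proved in [8] only for the Euclidean norm and strongly convergent elastic strains, which does not suffice for existence.
* *Vanishing-viscosity solutions* were constructed with a regularization in $H^{\mathsf m}$, $\mathsf m>n/2$ [5, 6, 9]. For viscosity in both $z$ and $p$, Crismale, Lazzaroni and Rossi [6] proved an energy balance when $b=0$ and $\mathbb C(z)$ is a multiple of an isotropic tensor. They asked for a chain rule and a differential characterization of the solutions. They also asked whether the plastic viscosity can be detected in the limit.
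* *Without plasticity*, Balanced Viscosity solutions with energy balance are known for the $H^1$ model in two dimensions [2, 16, 19]. In three dimensions they are known with a fractional Laplacian [16] or a $q$-Laplacian with $q>3$ [17].

**New results.**

* Theorem 1 gives lower semicontinuity for all $\gamma>1$, general integrands, and weakly convergent elastic strains.
* Theorem 2 gives the chain rule and the flow rules.
* Theorems 3 and 4 give Balanced Viscosity solutions and energetic solutions of the $H^1$ model in every dimension. Elasticity and yield sets may be anisotropic.
* Section 7 answers both questions of [6], also for the model of that paper.

Throughout, the material keeps a residual stiffness and strength. It is loaded by a boundary displacement, with no volume or surface forces.

## 2. Setting and results

Let $n\ge2$. We write $\mathbb M$ for the symmetric matrices, $\mathbb M_D$ for the trace-free ones, and $\sigma_D$ for the deviatoric part of $\sigma$. The $L^2$ norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The $L^1$ or total variation norm is $\|\cdot\|_1$. We set $0\cdot\infty=0$.

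Sobolev functions are identified with their precise representatives, which are defined $\mathcal H^{n-1}$-a.e. Symmetric gradients of $BD$ functions vanish on $\mathcal H^{n-1}$-null sets. For a sublinear function $\Psi$ and a measure $p$, we write $\Psi(p)$ for the measure $\Psi(dp/d|p|)|p|$. For standard facts on $BD$ and on capacity see [13, 20].

**Theorem 1.** *Let $O\subset\mathbb R^n$ be bounded and open, and let $\gamma>1$. Suppose that $z_k\rightharpoonup z$ in $W^{1,\gamma}(O)$, $u_k\overset*\rightharpoonup u$ in $BD(O)$, and $e_k\rightharpoonup e$ in $L^1(O;\mathbb M)$. Put $p_k=Eu_k-e_k$ and $p=Eu-e$. If $\Psi:O\times\mathbb R\times\mathbb M\to[0,\infty]$ is lower semicontinuous, and sublinear in the last variable, then*
$$\int_O\Psi(x,z,p)\le\liminf_k\int_O\Psi(x,z_k,p_k).$$

### 2.1 The model

Let $\Omega$ be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. The loading is $w\in W^{1,1}(0,T;H^1(\mathbb R^n;\mathbb R^n))$. As in [10], $\mathcal A(w)$ is the set of triples
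$$(u,e,p)\in BD(\Omega)\times L^2(\Omega;\mathbb M)\times\mathcal M_b(\Omega\cup\Gamma;\mathbb M_D)$$
such that $Eu=e+p$ in $\Omega$ and $p=(w-u)\odot\mathrm n\,\mathcal H^{n-1}$ on $\Gamma$.

Let $\Sigma$ be the set of $\sigma\in L^2(\Omega;\mathbb M)$ with $\langle\sigma,Ev\rangle=0$ for all $v\in H^1$ that vanish on $\Gamma$. For $\sigma\in\Sigma$ and $(u,e,p)\in\mathcal A(w)$ put
$$\langle\sigma|p\rangle:=\langle\sigma,Ew-e\rangle .$$
By Korn's inequality, this depends only on $\sigma$ and $p$, and it equals $\langle\sigma,p\rangle$ when $p\in L^2$. If $\sigma\in\Sigma$ and $\sigma_D\in L^\infty$, then $\sigma\in L^n$ by Nečas' lemma, because $\nabla\operatorname{tr}\sigma=-n\operatorname{div}\sigma_D$.

We make four assumptions, in which $0\le z_2\le z_1\le1$ and $\zeta=z_1-z_2$.

**(A1)** The tensor $\mathbb C\in C^{1,1}([0,1])$ is symmetric and positive definite, with $\mathbb C'\ge0$ and $\mathbb C'(0)=0$. The trapezoid error
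$$\mathbb T=2(\mathbb C(z_1)-\mathbb C(z_2))-\zeta(\mathbb C'(z_1)+\mathbb C'(z_2))$$
satisfies $|\mathbb T\xi:\xi|\le C\zeta^2\,\mathbb C'(z_1)\xi:\xi$.

**(A2)** $W,b\in C^{1,1}([0,1])$, with $W'(0)\le0$, $b\ge0$, $b'\ge0$ and $b'(0)=0$.

**(A3)** The function $H(z,\cdot):\mathbb M_D\to[0,\infty)$ is sublinear, and $0\le H(z_1,\pi)-H(z_2,\pi)\le C\zeta|\pi|$. The function $h$ is a norm on $\mathbb M_D$. For some $c_0>0$,
$$Y(z,\pi):=H(z,\pi)+b(z)h(\pi)\ge c_0|\pi| .$$
The yield set $K(z)\subset\mathbb M_D$ is the compact convex set with support function $Y(z,\cdot)$.

**(A4)** Either $\Gamma=\partial\Omega$, or the following holds. For $\sigma\in\Sigma$ with $\sigma_D\in L^\infty$ and for $(u,e,p)\in\mathcal A(0)$, the distribution
$$[\sigma:p](\varphi)=-\int_\Omega\varphi\,\sigma:e-\int_\Omega\sigma:(u\odot\nabla\varphi),\qquad\varphi\in C_c^\infty(\mathbb R^n),$$
is a finite measure concentrated on $\Omega\cup\Gamma$.

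Assumption (A4) holds under the Kohn–Temam condition used in [6]: the relative boundary of $\Gamma$ is $C^2$, and $\partial\Omega$ is $C^2$ near it [14, 18].

The model of [1], with residual parameter $\eta>0$, corresponds to
$$\mathbb C=(\eta+z^2)\mathbb C_0,\quad b=\sigma_Y(\eta+z^2),\quad h=|\cdot|,\quad H=0,\quad W=w_1(1-z).$$
In this case $\mathbb T=0$. The coupling used in [6] corresponds to $b=0$.

A *state* is $q=(u,e,p,z,m)$, where $(u,e,p)$ is an admissible triple, $z\in H^1(\Omega;[0,1])$, and $m\ge0$ is a finite measure on $\Omega\cup\Gamma$ that vanishes on $\mathcal H^{n-1}$-null sets. Put
$$\sigma=\mathbb C(z)e,\qquad Q(z,e)=\tfrac12\langle\sigma,e\rangle,\qquad a(z,\varphi)=\langle\nabla z,\nabla\varphi\rangle,$$
$$F(q)=Q(z,e)+\tfrac12a(z,z)+\int W(z)\,dx+\int b(z)\,dm .$$
We write $\mathscr H(z,p)$ and $\mathscr Y(z,p)$ for the integrals of $H(z,p)$ and $Y(z,p)$ over $\Omega\cup\Gamma$.

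### 2.2 Forces and slopes

The damage force $X$ acts on $\varphi\in H^1\cap L^\infty$ by
$$\langle X,\varphi\rangle=a(z,\varphi)+\int W'(z)\varphi\,dx+\int\varphi\,d\lambda,\qquad \lambda:=\tfrac12\mathbb C'(z)e:e\,dx+b'(z)m\ \ge0 .$$
The two slopes are
$$d_z=\sup\{\langle X,\varphi\rangle:\varphi\ge0,\ \|\varphi\|\le1\},$$
$$d_p=\sup\{\langle\sigma,\pi\rangle-\mathscr Y(z,\pi):\pi\in L^2(\Omega;\mathbb M_D),\ \|\pi\|\le1\}.$$

We have $d_p=\|g\|$, where $g=\sigma_D-\operatorname{proj}_{K(z)}\sigma_D$ is the overstress. If $d_z<\infty$, the Hahn–Banach theorem gives a unique $f\in L^2$ of least norm such that $\nu:=f-X$ is a nonnegative functional. It satisfies $f\ge0$ and $\|f\|=d_z$. The functional $\nu$ is the reaction to the irreversibility constraint.

Fix a viscosity ratio $\mu>0$ and put
$$d^2=d_z^2+d_p^2/\mu,\qquad |q-\hat q|^2=\|z-\hat z\|^2+\mu\|p-\hat p\|^2\in[0,\infty].$$
Thus $d=0$ means local stability: $X\le0$ and $\sigma_D\in K(z)$.

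### 2.3 Curves

A *path* is a map $s\mapsto(t,u,e,p,z)(s)$ on $[0,S]$ with these properties:

* $t$ is nondecreasing and $z$ is nonincreasing;
* $(u,e,p)\in\mathcal A(w(t))$ and $\sigma\in\Sigma$ for every $s$;
* $\sup_s(\|e\|+\|z\|_{H^1})+\operatorname{Var}(p;0,S)<\infty$, where the variation is taken in $\|\cdot\|_1$.

Along a path we write $w(s)$ for $w(t(s))$. The cumulated strain and the dissipation are the following suprema over partitions of $[0,s]$:
$$m(s)=\sup\sum_jh\big(p(s_j)-p(s_{j-1})\big),\qquad \mathscr D(s)=\sup\sum_j\mathscr H\big(z(s_j),p(s_j)-p(s_{j-1})\big).$$
The first is a supremum of measures. Both sums increase under refinement, so both quantities are additive over intervals.

Define three subsets of $[0,S]$:
$$A=\{d>0\},\qquad B=\{d=0\},\qquad D=\{d<\infty\}.$$
A path is an *admissible curve* if:

* $t,z,p$ are absolutely continuous in $\mathbb R$, $L^1$ and $\mathcal M_b$ respectively (then $A$ is relatively open, by Lemma 7);
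* $(z,p)$ is locally absolutely continuous on $A$ for the distance $|\cdot|$;
* $J(s):=\int_{A\cap(0,s)}d\,|q'|$ is finite for $s=S$, and $t'=0$ a.e. outside $D$.

Along an admissible curve put
$$\mathscr W(s)=\int_0^s\langle\sigma,Ew'\rangle,\qquad G(s)=F(q(s))+\mathscr D(s)+J(s)-\mathscr W(s).$$
A *Balanced Viscosity (BV) solution* is an admissible curve such that $t'=0$ a.e. on $A$ and $G$ is constant. This is the notion of [6], written for the present energy. It goes back to [12].

For two parameter values, $\Delta$ denotes the later value minus the earlier one, and $\zeta=-\Delta z\ge0$. For $s\in D$ and $r$ near $s$, taking increments between $r$ and $s$, define
$$\Lambda(s,r)=\mathscr Y(z(s),\Delta p)-\langle\sigma(s)|\Delta p\rangle-\langle X(s),\zeta\rangle+d(s)|\Delta q| .$$
We shall see that $\Lambda\ge0$.

### 2.4 Main results

**Theorem 2 (chain rule and flow rules).** *The following hold along every admissible curve.*

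*(i) $G$ is nondecreasing on $[0,S]$.*

*(ii) For a.e. $s\in D$,*
$$G'(s)=\operatorname*{ap\,lim}_{r\to s}\frac{\Lambda(s,r)+\Lambda(r,s)}{2|r-s|}.$$

*(iii) If $G$ is constant, then the following flow rules hold.*

* **(R1)** *For a.e. $s\in D$: $\ \frac d{dr}\big|_{r=s}\langle\nu(s),z(r)\rangle=0$.*
* **(R2)** *For a.e. $s\in B$: $\ \mathscr Y(z(s),\Delta p)-\langle\sigma(s)|\Delta p\rangle=o(|r-s|)$ as $r\to s$.*
* **(R3)** *For a.e. $s\in A\cap D$: $\ z'=-\theta f$ and $\mu p'=\theta g$, where $\theta=|q'|/d$.*

*Conversely, $G$ is constant if (R1)–(R3) hold, $d<\infty$ a.e., and $F\circ q$ is absolutely continuous.*

Part (ii) is the chain rule, with forces paired to velocities through symmetric difference quotients. Rule (R1) is the Kuhn–Tucker condition for damage, (R2) is Hill's maximum work principle, and (R3) is the viscous flow during jumps.

Fix an initial state $q_0$ with $(u_0,e_0,p_0)\in\mathcal A(w(0))$, $\sigma_0\in\Sigma$ and $m_0=0$. An *$\varepsilon$-viscous solution* is a path on $[0,T]$ with $t(s)=s$, $q(0)=q_0$ and $(z,p-p_0)\in H^1(0,T;L^2)$, such that for every $t$
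$$F(q(t))+\mathscr D(t)+\int_0^t\Big(\frac\varepsilon2|\dot q|^2+\frac{d^2}{2\varepsilon}\Big)\le F(q_0)+\mathscr W(t).\tag{1}$$

**Theorem 3 (BV solutions).**

*(i) For every $\varepsilon>0$ there is an $\varepsilon$-viscous solution. Every such solution satisfies (1) with equality, rule (R1), and $\varepsilon\dot z=-f$, $\varepsilon\mu\dot p=g$ for a.e. $t$.*

*(ii) Let $\varepsilon_k\to0$. Reparametrize $\varepsilon_k$-viscous solutions by*
$$s_k(t)=t+\|z_0-z_k(t)\|_1+\operatorname{Var}(p_k;0,t)+J_k(t),$$
*and extend them constantly to a common interval $[0,S]$. Then a subsequence converges to a BV solution with $t(0)=0$, $t(S)=T$ and $q(0)=q_0$. For every $s$,*
$$t_k\to t,\quad u_k\overset*\rightharpoonup u,\quad p_k\overset*\rightharpoonup p,\quad e_k\to e\ \text{ in }L^2,\quad z_k\to z\ \text{ in }H^1 .$$

Theorems 2 and 3 also hold without plasticity, with the same proofs: set $p\equiv0$ and delete $g$, $d_p$, $m$, $H$ and $Y$. This gives BV solutions for irreversible Ambrosio–Tortorelli fracture in linear elasticity, in every dimension.

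Call a state *globally stable at time $t$* if
$$F(q)\le F\big(\hat u,\hat e,\hat p,\hat z,m+h(\hat p-p)\big)+\mathscr H(\hat z,\hat p-p)$$
for all $(\hat u,\hat e,\hat p)\in\mathcal A(w(t))$ and all $\hat z\in H^1$ with $0\le\hat z\le z$.

**Theorem 4 (energetic solutions).** *Suppose $q_0$ is globally stable at time $0$. Then there is a path on $[0,T]$, with $t(s)=s$ and $q(0)=q_0$, that for every $t$ is globally stable and satisfies*
$$F(q(t))+\mathscr D(t)=F(q_0)+\int_0^t\langle\sigma,E\dot w\rangle .$$

## 3. Lower semicontinuity

Fix $1<\beta<\min\{\gamma,n\}$, and let $\operatorname{cap}$ be the $W^{1,\beta}(\mathbb R^n)$ capacity. Sets of zero capacity are $\mathcal H^{n-1}$-null. By Borel–Cantelli, it follows that $|p|(E)\to0$ as $\operatorname{cap}E\to0$. We also use the following fact.

**(Q)** *If $z_k\rightharpoonup z$ in $W^{1,\gamma}(\mathbb R^n)$ with a common compact support, then a subsequence converges uniformly outside open sets of arbitrarily small capacity. In particular, it converges $\mathcal H^{n-1}$-a.e.*

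Indeed, $(|z_k-z|-\delta)^+\to0$ in $W^{1,\beta}$ by Hölder's inequality, since $|\{|z_k-z|>\delta\}|\to0$. Hence $\operatorname{cap}\{|z_k-z|>2\delta\}\to0$. Countable subadditivity and outer regularity of the capacity now give (Q).

To prove Theorem 1 we must remove the set where the convergence is not uniform. We do this by discarding all lines that meet it, and then averaging over directions and over nested enlargements of the set. The use of lines is related to the slicing argument of [8]. The averaging over nested sets follows an idea of De Giorgi. Let $d\xi$ be the normalized measure on $S^{n-1}$, and fix a ball $B_0\supset O$.

**Lemma 5.** *For each $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. For every open $U\subset B_0$ there are Borel functions $\vartheta:B_0\to[0,1]$ and $\chi:\mathbb R^n\times S^{n-1}\to[0,1]$ such that:*

1. *$\vartheta=0$ on $U$, and $\operatorname{cap}\{\vartheta<1\}\le C_\delta\operatorname{cap}U$;*
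2. *$\chi(x+\tau\xi,\xi)=\chi(x,\xi)$ for all $\tau\in\mathbb R$;*
3. *$\int|\chi(x,\xi)-\vartheta(x)|\,d\xi\le2\delta$ for every $x\in B_0$.*

*Proof.* For open $V\subset B_0$, let $\chi_V(x,\xi)$ be $1$ if the line $x+\mathbb R\xi$ misses $V$, and $0$ otherwise. The set
$$V^*=\Big\{x\in B_0:\int(1-\chi_V(x,\xi))\,d\xi>\delta\Big\}$$
contains $V$, and it is open by Fatou's lemma. We claim that
$$\operatorname{cap}V^*\le C\delta^{-\beta}\operatorname{cap}V.\tag{2}$$

Let $v\in W^{1,\beta}$ have compact support and satisfy $v\ge1$ on $V$. Fix $x$. For a.e. $\xi$, the function $v$ is locally absolutely continuous on the two open rays from $x$ in the directions $\pm\xi$. Hence $1-\chi_V(x,\xi)\le\int_{\mathbb R}|\nabla v|(x+\tau\xi)\,d\tau$. Integrating in $\xi$ gives
$$\delta<I(x):=c_n\int|\nabla v(y)|\,|x-y|^{1-n}dy\qquad\text{for }x\in V^* .$$
The Hardy–Littlewood–Sobolev inequality and the $L^\beta$ bound for the Riesz transforms give $\|I\|_{W^{1,\beta}(2B_0)}\le C\|\nabla v\|_{L^\beta}$. Multiplying $I/\delta$ by a cutoff function proves (2).

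Now fix an integer $M\ge1/\delta$. Put $U_0=U$, $U_{j+1}=U_j^*$, and
$$\chi=\frac1M\sum_{j=0}^{M-1}\chi_{U_j},\qquad\vartheta=\frac1M\sum_{j=0}^{M-1}1_{B_0\setminus U_j}.$$
Property 1 follows from (2), and property 2 is clear. For property 3, note that $\int|\chi_{U_j}(x,\xi)-1_{B_0\setminus U_j}(x)|\,d\xi$ vanishes if $x\in U_j$ and is at most $\delta$ if $x\notin U_{j+1}$. For a given $x$, at most one index $j$ falls in neither case. So the total error is at most $\delta+1/M$. ∎

**Lemma 6.** *Let $p_k,p$ be as in Theorem 1, and let $\vartheta$ be as in Lemma 5. For every $\sigma\in C_c(O;\mathbb M)$,*
$$\limsup_k\Big|\int\vartheta\sigma:d(p_k-p)\Big|\le C_n\delta\|\sigma\|_\infty\sup_k\|p_k\|_1 .$$

*Proof.* Fix $\xi$, and write $\chi=\chi(\cdot,\xi)$. For $v\in BD(O)$ and $\varphi\in C_c^1(O)$,
$$\int\varphi\chi\,d(Ev\,\xi\cdot\xi)=-\int\chi\,\partial_\xi\varphi\;v\cdot\xi\,dx .$$
This is clear for smooth $\chi$ that is constant in the direction $\xi$. It extends to bounded Borel $\chi$ of that form by the monotone class theorem. Since $u_k\to u$ and $e_k\rightharpoonup e$ in $L^1$, we obtain
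$$\int\varphi\chi\,d(p_k\xi\cdot\xi)\to\int\varphi\chi\,d(p\,\xi\cdot\xi).$$
By density, this holds for all $\varphi\in C_c(O)$.

Every $\sigma\in\mathbb M$ satisfies $\sigma=\int\alpha_\sigma(\xi)\,\xi\otimes\xi\,d\xi$, where $\alpha_\sigma(\xi)=\frac n2\big((n+2)\sigma\xi\cdot\xi-\operatorname{tr}\sigma\big)$. Define
$$\hat\sigma(x)=\int\chi(x,\xi)\,\alpha_{\sigma(x)}(\xi)\,\xi\otimes\xi\,d\xi .$$
Fubini's theorem and dominated convergence give $\int\hat\sigma:dp_k\to\int\hat\sigma:dp$. By property 3, $|\hat\sigma-\vartheta\sigma|\le C_n\delta\|\sigma\|_\infty$ at every point. ∎

*Proof of Theorem 1.* Pass to a subsequence that realizes the lower limit. Since $\|p_k\|_1$ is bounded, we may add a small multiple of $|\pi|$ to $\Psi$ and assume $\Psi\ge c|\pi|$. The set
$$\mathcal K=\{(x,y,\sigma):\ \sigma:\pi<\Psi(x,y,\pi)\text{ for all }|\pi|=1\}$$
is open, by lower semicontinuity of $\Psi$ and compactness of the unit sphere. Moreover, $\Psi(x,y,\pi)$ is the supremum of $\sigma:\pi$ over rational $\sigma$ with $(x,y,\sigma)\in\mathcal K$.

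Let $L<\int\Psi(x,z,p)$. By monotone convergence and inner regularity, there are finitely many disjoint compact sets $E_i\subset O$ and matrices $\sigma_i$ such that
$$(x,z(x),\sigma_i)\in\mathcal K\ \text{ on }E_i,\qquad\sum_i\sigma_i:p(E_i)>L .$$
Put $R=\max|\sigma_i|$ and fix $\delta\in(0,1)$.

We work in a fixed compact neighbourhood of $\bigcup E_i$ in $O$. By (Q) and quasicontinuity, after passing to a subsequence, there is an open set $U$ outside which $z$ is continuous and $z_k\to z$ uniformly. We choose its capacity so small that the function of Lemma 5 satisfies $|p|(\{\vartheta<1\})\le\delta$.

Choose $\varphi_i\in C_c(O;[0,1])$ with disjoint supports and $\varphi_i=1$ on $E_i\setminus U$. Take the supports so close to the compact sets $E_i\setminus U$ that
$$\sum_i|p|(\operatorname{supp}\varphi_i\setminus E_i)\le\delta,\qquad(x,z(x),\sigma_i)\in\mathcal K\ \text{ on }\operatorname{supp}\varphi_i\setminus U .$$
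By compactness, the last inclusion also holds for $z_k$ when $k$ is large.

Put $\sigma=\sum\varphi_i\sigma_i$. Since $\vartheta=0$ on $U$, we have $\vartheta\sigma:\pi\le\Psi(x,z_k,\pi)$ for all $\pi$ and all large $k$. Lemma 6 then gives
$$\liminf_k\int\Psi(x,z_k,p_k)\ge\int\vartheta\sigma:dp-CR\delta\ge L-(C+3)R\delta .$$
Let $\delta\to0$, and then let $L$ increase to $\int\Psi(x,z,p)$. ∎

Theorem 1 applies to admissible triples, including the part of $p$ on $\Gamma$. To see this, take $O=\Omega'$, where $\Omega'$ is a large ball minus $\partial\Omega\setminus\Gamma$. Extend $(u,e,p)$ by $(w,Ew,0)$, and extend $z$ by a linear extension operator.

## 4. Closure and duality

**Lemma 7.** *Consider a sequence of paths with uniform bounds, such that $t_k(s)\to t(s)$, $z_k(s)\rightharpoonup z(s)$ in $H^1$ and $p_k(s)\overset*\rightharpoonup p(s)$ for every $s$. Then $(t,z,p)$ determines a path, and the following hold at every $s$.*

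*(a) $u_k\overset*\rightharpoonup u$, $e_k\rightharpoonup e$ and $\sigma_k\rightharpoonup\sigma$.*

*(b) $\int\psi\,dm\le\liminf\int\psi_k\,dm_k$ whenever $0\le\psi_k\le C$ and $\psi_k\rightharpoonup\psi$ in $H^1$.*

*(c) Each term of $F$, the slope $d$, and $\mathscr D$ are lower semicontinuous.*

*Apart from the statement on $\mathscr D$, these conclusions persist if $q_k(s)$ is replaced by any bounded sequence of states with stress in $\Sigma$ whose components $(t,z,p,m)$ differ from those of $q_k(s)$ by $o(1)$ in $\mathbb R\times L^1\times\mathcal M_b\times\mathcal M_b$.*

*Proof.* (a) The $u_k$ are bounded in $BD$. Every limit point $(u,e)$ satisfies $(u,e,p)\in\mathcal A(w(t))$ and $\mathbb C(z)e\in\Sigma$. Two such pairs differ by $(v,Ev)$, where $v\in H^1$ vanishes on $\Gamma$ and $\langle\mathbb C(z)Ev,Ev\rangle=0$. Hence $v=0$.

(b) Apply Theorem 1 to each increment of a fixed partition, and take the supremum over partitions. The same argument treats $\mathscr D$.

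(c) Nonnegative quadratic forms whose coefficients are bounded and converge in measure are weakly lower semicontinuous. Together with (b) for $\psi_k=b(z_k)$, this treats $F$. With $\psi_k=\varphi b'(z_k)$, it treats $\langle X,\varphi\rangle$ for each $\varphi\ge0$, and hence $d_z$. The slope $d_p$ is a supremum of continuous functions.

The final assertion follows by the same arguments. ∎

Apply Lemma 7 to a constant sequence of paths. It shows that along an admissible curve $e$, $\sigma$ and $z$ are weakly continuous, while $d$ and $G$ are lower semicontinuous.

We shall also use the following fact, obtained by expanding $Q(z_k,e_k-e)$:
$$e_k\rightharpoonup e,\quad z_k\to z\text{ in }L^1,\quad\limsup Q(z_k,e_k)\le Q(z,e)\quad\Longrightarrow\quad e_k\to e\text{ in }L^2.\tag{3}$$

**Lemma 8.** *Let $q$ be a state with $\sigma\in\Sigma$, and let $\pi$ be the plastic strain of an admissible triple. If $d_p=0$ or $\pi\in L^2$, then*
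$$\langle\sigma|\pi\rangle\le\mathscr Y(z,\pi)+d_p\|\pi\| .\tag{4}$$

*Proof.* For $\pi\in L^2$ this follows from the definition of $d_p$. Suppose that $d_p=0$. Subtracting the boundary datum, we may take $(v,\eta,\pi)\in\mathcal A(0)$.

Let $\varphi\ge0$ be smooth and supported in a small neighbourhood, within $\Omega'$, of a point of $\Omega\cup\Gamma$. By the cone property there is a closed ball $B'$ such that $x+\delta B'\subset\Omega$ for $x\in\overline\Omega\cap\operatorname{supp}\varphi$ and small $\delta>0$. Let $\rho$ be a smooth probability density supported in $B'$, and put $\sigma_\delta(x)=\int\sigma(x+\delta y)\rho(y)\,dy$.

The field $\sigma_\delta$ is smooth and divergence free near $\overline\Omega\cap\operatorname{supp}\varphi$. Green's formula in $BD$, together with $\operatorname{tr}\pi=0$, gives
$$[\sigma_\delta:\pi](\varphi)=\int\varphi\,\sigma_\delta:d\pi\le\iint\varphi(x)\,Y\Big(z(x+\delta y),\frac{d\pi}{d|\pi|}(x)\Big)\rho(y)\,dy\,d|\pi|(x).$$
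The left side converges as $\delta\to0$, since $\sigma\in L^n$ and $v\in L^{n/(n-1)}$. The right side converges because $|\pi|$-almost every point is a Lebesgue point of the extended $z$. Hence $[\sigma:\pi]\le Y(z,\pi)$ in $\Omega'$. By (A4), $\langle\sigma|\pi\rangle=[\sigma:\pi](1)\le\mathscr Y(z,\pi)$. ∎

## 5. The chain rule

Fix an admissible curve. It is constant on every interval where $d\equiv\infty$. Collapsing the intervals on which the curve is constant affects neither the hypotheses nor the conclusions of Theorem 2. We may therefore assume that $D$ is dense.

For $s\in D$ and $0\le\varphi\in H^1\cap L^\infty$, the definition of $d_z$ gives
$$\int\varphi\,d\lambda+a(z,\varphi)\le C\int\varphi\,dx+d_z\|\varphi\| .\tag{5}$$

We use trapezoid sums on partitions adapted to $A$ and $B$, as in [6, 11]. The new steps are the treatment of the endpoints of jumps in Lemma 9 and the control of the remainders in Proposition 11.

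### 5.1 Partitions

For $s_1<s_2$ in $D$, subscripts $1,2$ denote values at $s_1,s_2$, and a bar denotes their average. The *cost* of $[s_1,s_2]$ is
$$c(s_1,s_2)=\max_{j=1,2;\ \pm}\Big\{\big(\pm\langle\sigma_j|\Delta p\rangle-\mathscr Y(z_j,\pm\Delta p)\big)^++d_z(s_j)\|\zeta\|\Big\}.$$
By (4), $c\le\max(d_1,d_2)|\Delta q|$.

Let $\kappa>1$. Call $[s_1,s_2]$ *$\kappa$-good* if one of the following holds:

* $d_1=d_2=0$;
* $[s_1,s_2]\subset A$ and $\max(d_1,d_2)\le\kappa\inf_{(s_1,s_2)}d$.

A $\kappa$-good interval satisfies $c\le\kappa\,\Delta J$.

**Lemma 9.** *Let $\alpha<\beta$ belong to $D$, and let $\kappa>1$ and $\eta>0$. There is a partition of $[\alpha,\beta]$, with nodes in $D$, such that the intervals that are not $\kappa$-good have total cost at most $\eta$.*

*Proof.* First suppose that $[\alpha,\beta]\subset A$; this case is a variant of a lemma in [6]. Put $\ell_j=\kappa^j\min_{[\alpha,\beta]}d$. Let $\alpha_j$ and $\beta_j$ be the first and last points of the compact set $\{d\le\ell_j\}\cap[\alpha,\beta]$. For large $j$ they equal $\alpha$ and $\beta$. The intervals $[\alpha_0,\beta_0]$, $[\alpha_{j+1},\alpha_j]$ and $[\beta_j,\beta_{j+1}]$ are $\kappa$-good whenever they are nondegenerate, and they form the required partition.

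Otherwise, the interval between the first and last zeros of $d$ is good or degenerate. It remains to treat $[\alpha,s_*]$, where $d(s_*)=0$ and $d>0$ on $[\alpha,s_*)$. The argument to the right of the last zero is symmetric. By the first case, it suffices to find $r_k\to s_*$ in $D\cap[\alpha,s_*)$ with $c(r_k,s_*)\to0$.

*Case 1: $\inf_{[\alpha,s_*)}d>0$.* Then $\int_\alpha^{s_*}|q'|<\infty$, and $|q(s_*)-q(r)|\le\int_r^{s_*}|q'|$. Choose $r_k\in(s_*-1/k,s_*)$ such that $d(r_k)$ is at most twice the infimum of $d$ on this interval. Then
$$c(r_k,s_*)\le d(r_k)\,|q(s_*)-q(r_k)|\le2\big(J(s_*)-J(r_k)\big)\to0 .$$

*Case 2: $\inf_{[\alpha,s_*)}d=0$.* Let $r_k$ minimize $d$ on $[\alpha,s_*-1/k]$. Then $d(r_k)\to0$ and $r_k\to s_*$. For $\alpha\le r<r_k$, minimality gives
$$d(r_k)\,|q(r_k)-q(r)|\le J(s_*)-J(r).$$
Apply (4) at $r_k$ with $\pi=p(r)-p(r_k)$. This gives
$$\langle\sigma(r_k),e(r_k)-e(r)\rangle\le C\|\pi\|_1+C\|w(r)-w(r_k)\|_{H^1}+J(s_*)-J(r).$$
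Let first $k\to\infty$ and then $r\uparrow s_*$. Weak continuity yields $\limsup_k\langle\sigma(r_k),e(r_k)\rangle\le\langle\sigma(s_*),e(s_*)\rangle$. By (3), $e(r_k)\to e(s_*)$ strongly. The definition of the pairing now gives
$$c(r_k,s_*)\le C(\|\Delta e\|+\|\Delta Ew\|)+d(r_k)\|\zeta\|\to0 .\qquad∎$$

Call a sequence of partitions $P_k$ of $[\alpha,\beta]$ *$\kappa$-adapted* if its nodes lie in $D$, its mesh tends to zero, and the total cost of its intervals that are not $\kappa$-good tends to zero. Such sequences exist, by Lemma 9 and the density of $D$. They satisfy
$$\limsup_k\sum_{P_k}c\le\kappa\big(J(\beta)-J(\alpha)\big).\tag{6}$$

### 5.2 The two-point identity

For $s_1<s_2$ in $D$, define the remainder $R$ by
$$\Delta F+\Delta\mathscr D=\langle\bar\sigma,\Delta Ew\rangle+\frac12\sum_{j=1,2}\Big(\mathscr Y(z_j,\Delta p)-\langle\sigma_j|\Delta p\rangle-\langle X_j,\zeta\rangle\Big)+R.\tag{7}$$
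Put
$$N=\int\zeta^2\,d(\lambda_1+\lambda_2),\qquad N'=\int\zeta^2\,\big(dx+dm(S)\big)+\int\zeta\,d\Delta m,$$
$$N''=\Delta\mathscr D-\mathscr H(z_2,\Delta p)+\|\Delta m-h(\Delta p)\|_1 .$$
All three quantities are nonnegative.

**Lemma 10.** *We have*
$$|R|\le C\big(N+N^{1/2}\|\Delta e\|+N'+N''\big),\qquad\|\Delta e\|^2\le C\big(N+\|\Delta Ew\|+\|\Delta p\|_1+c\big).$$

*Proof.* Write $\mathbb C_j=\mathbb C(z_j)$, and use the same convention for $\mathbb C'$ and $b$. Direct expansion gives
$$\Delta Q=\langle\bar\sigma,\Delta Ew\rangle-\langle\bar\sigma|\Delta p\rangle-\tfrac12\langle(\mathbb C_1-\mathbb C_2)e_1,e_2\rangle,$$
$$\tfrac12\Delta a(z,z)=-a(\bar z,\zeta),\qquad\Delta\!\int b\,dm=\int\bar b\,d\Delta m-\int(b_1-b_2)\,d\bar m .$$
Replacing the increments of $W$ and $b$ by their linearizations at the endpoints produces an error $O(N')$. By (A3), we also have
$$\Delta\mathscr D+\int\bar b\,d\Delta m=\tfrac12\sum_j\mathscr Y(z_j,\Delta p)+O(N'+N'').$$
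The remaining part of $R$ is
$$\tfrac14\sum_j\langle\zeta\mathbb C_j'e_j,e_j\rangle-\tfrac12\langle(\mathbb C_1-\mathbb C_2)e_1,e_2\rangle=\tfrac14\langle\zeta\mathbb C_2'e_2-\zeta\mathbb C_1'e_1-\mathbb Te_1,\Delta e\rangle-\tfrac14\langle\mathbb Te_1,e_1\rangle .$$
By (A1), each of $\|\zeta\mathbb C_j'e_j\|^2$, $\|\mathbb Te_1\|^2$ and $|\langle\mathbb Te_1,e_1\rangle|$ is at most $CN$. This proves the first estimate.

For the second estimate, write
$$\Delta\sigma=(\mathbb C_2+\tfrac12\zeta\mathbb C_2')\Delta e-\tfrac12(\mathbb Te_1+\zeta\mathbb C_1'e_1+\zeta\mathbb C_2'e_2).$$
It follows that $\|\Delta e\|^2\le C\langle\Delta\sigma,\Delta e\rangle+C'N$. Finally,
$$\langle\Delta\sigma,\Delta e\rangle=\langle\Delta\sigma,\Delta Ew\rangle+\langle\sigma_1|\Delta p\rangle-\langle\sigma_2|\Delta p\rangle\le C\|\Delta Ew\|+C\|\Delta p\|_1+2c .\qquad∎$$

### 5.3 The remainders vanish

If $z$ were continuous with values in $L^\infty$, the factor $\|\zeta\|_\infty$ would make $N$ and $N'$ negligible. In place of this, we dominate all the increments of a fine partition by a single function that is small in $H^1$.

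**Proposition 11.** *For every $\kappa$-adapted sequence of partitions, $\sum_{P_k}|R|\to0$.*

*Proof.* Let $z_i$ and $\lambda_i$ be the values at the nodes of $P_k$, and put $\zeta_i=z_{i-1}-z_i$. Then $\zeta_i\ge0$ and $\sum_i\zeta_i\le1$. By (5) and (6), whenever $0\le\varphi_i\le\zeta_i$,
$$\sum_ia(z_{i-1},\varphi_i)\le C,\tag{8}$$
with $C$ independent of $k$.

*Step 1: quadratic variation.* Take $\varphi_i=\zeta_i$ in (8), and use
$$2a(z_{i-1},\zeta_i)=\|\nabla z_{i-1}\|^2-\|\nabla z_i\|^2+\|\nabla\zeta_i\|^2 .$$
The first two terms telescope, so
$$\sum_i\|\nabla\zeta_i\|^2\le C.\tag{9}$$

*Step 2: a weighted gradient bound.* Take $\varphi_i=z_{i-1}\zeta_i$. Pointwise,
$$\nabla z_{i-1}\cdot\nabla\varphi_i=\tfrac12\big(z_{i-1}|\nabla z_{i-1}|^2-z_i|\nabla z_i|^2\big)+\zeta_i\big(|\nabla z_{i-1}|^2-\tfrac12|\nabla z_i|^2\big)+\tfrac12z_{i-1}|\nabla\zeta_i|^2 .$$
The first term telescopes, and the last is nonnegative. Since $|\nabla z_i|^2\le\frac32|\nabla z_{i-1}|^2+3|\nabla\zeta_i|^2$, the middle term is at least $\frac14\zeta_i|\nabla z_{i-1}|^2-\frac32|\nabla\zeta_i|^2$. Hence (8) and (9) give $\sum_i\int\zeta_i|\nabla z_{i-1}|^2\le C$.

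Put $V_k=\sum_i\zeta_i\nabla(z_{i-1}+z_i)$. By Cauchy–Schwarz, $\sum\zeta_i\le1$ and (9),
$$\|V_k\|^2\le\sum_i\int\zeta_i|\nabla(z_{i-1}+z_i)|^2\le C.\tag{10}$$

*Step 3: localization.* Let $\psi\in H^1(\Omega;[0,1])$. Use (5) with $\varphi=\psi\zeta_i$ at both ends of the $i$-th interval, and sum over $i$. The gradient terms add up to
$$\sum_ia(z_{i-1}+z_i,\psi\zeta_i)=\int\psi\big(|\nabla z(\alpha)|^2-|\nabla z(\beta)|^2\big)+\int V_k\cdot\nabla\psi .$$
On a good interval $I$, the two slope terms add up to at most $2\kappa\int_{I\cap A}d\,\|\psi z'\|\,ds$. On any other interval they add up to at most $2c$. Using (10), we obtain
$$\limsup_k\sum_i\int\psi\zeta_i\,d(\lambda_{i-1}+\lambda_i)\le\int\psi\big(C+|\nabla z(\beta)|^2\big)+C\|\nabla\psi\|+2\kappa\int_Ad\,\|\psi z'\|\,ds .\tag{11}$$
By dominated convergence, the right side tends to zero as $\psi\to0$ in $H^1$ with $0\le\psi\le1$.

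*Step 4: a small majorant.* Let $\omega_k=\max_i\zeta_i$. By (9), $\|\nabla\omega_k\|^2\le\sum_i\|\nabla\zeta_i\|^2\le C$. By Ehrling's inequality, for every $\delta>0$,
$$\|\omega_k\|^2\le\sum_i\|\zeta_i\|^2\le C\delta+C_\delta\max_i\|\zeta_i\|_1 .$$
Hence $\omega_k\rightharpoonup0$ in $H^1$. By Mazur's lemma there are finite convex combinations $\tilde\psi_j$ of the $\omega_k$ that tend to zero strongly in $H^1$. Put $\psi_j=\min(1,2\tilde\psi_j)$.

For fixed $l$ and large $k$, each interval of $P_k$ lies in at most two consecutive intervals of $P_l$. Since $z$ is monotone, this gives $\omega_k\le2\omega_l$. Therefore, for each $j$, we have $\omega_k\le\psi_j$ for all large $k$. This inequality holds $\mathcal H^{n-1}$-a.e. on $\overline\Omega$.

Now apply (11) with $\psi=\psi_j$ and let $j\to\infty$. This gives $\sum_{P_k}N\to0$. Moreover,
$$\limsup_k\sum_{P_k}N'\le\int\psi_j\,\big(dx+2\,dm(S)\big),$$
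and the right side tends to zero by (Q).

*Step 5: conclusion.* We have $\sum_{P_k}N''\to0$. Indeed, the sums defining $m$ and $\mathscr D$ increase under refinement. Adding a fixed finite set of nodes to $P_k$ changes these sums by $o(1)$, because $\operatorname{Var}p$ is continuous. So the sums along $P_k$ converge to their suprema.

By Lemma 10 and (6), $\sum_{P_k}\|\Delta e\|^2\le C$. The first estimate of Lemma 10 and Cauchy–Schwarz now give $\sum_{P_k}|R|\to0$. ∎

### 5.4 Proof of Theorem 2

**(i)** First let $\alpha<\beta$ belong to $D$. Each bracket in (7) is at least $-c$. Sum (7) over a $\kappa$-adapted sequence. The sums $\sum\langle\bar\sigma,\Delta Ew\rangle$ converge to $\mathscr W(\beta)-\mathscr W(\alpha)$, by weak continuity of $\sigma$. Using (6) and Proposition 11, and then letting $\kappa\downarrow1$, we obtain $G(\alpha)\le G(\beta)$.

Since $G$ is lower semicontinuous and $D$ is dense, the restriction $\alpha\in D$ can be dropped.

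Now suppose that $d(\beta)=\infty$. Then $\beta\in A$. As in Case 1 of Lemma 9, there are $r_k\uparrow\beta$ in $D$ with $d(r_k)|q(\beta)-q(r_k)|\to0$. Inequalities (4) and (5) at $r_k$ give
$$\langle\sigma(r_k),e(r_k)-e(\beta)\rangle\le o(1),\qquad a\big(z(r_k),z(r_k)-z(\beta)\big)\le o(1).$$
With weak continuity, these show that the first two terms of $F$ converge along $r_k$. The other two terms converge by (Q) and the norm continuity of $m$. Hence $G(r_k)\to G(\beta)$, and (i) follows.

**(ii)** We claim that, for a.e. $s\in D$, we have $R=o(|I|)$ as $|I|\to0$ along $2$-good intervals $I$ having $s$ as an endpoint.

Suppose not. Then there are $\delta>0$, points $\alpha<\beta$ in $D$, and a subset of $(\alpha,\beta)$ of outer measure greater than $\delta$ that has a Vitali cover by $2$-good intervals with $|R|>\delta|I|$. For each $k$, choose finitely many disjoint intervals of this cover inside $[\alpha,\beta]$, each shorter than $1/k$, with total length greater than $\delta$. By Lemma 9 and the density of $D$, these families extend to a $2$-adapted sequence of partitions. Along this sequence $\sum|R|>\delta^2$, which contradicts Proposition 11.

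Identity (7), between $r$ and $s$, can be written as
$$\Delta G=\tfrac12\big(\Lambda(s,r)+\Lambda(r,s)\big)+\big(\Delta J-\bar d\,|\Delta q|\big)+\big(\langle\bar\sigma,\Delta Ew\rangle-\Delta\mathscr W\big)+R .$$
Let $r\to s$ subject to the condition
$$d(r)=d(s)=0\qquad\text{or}\qquad d(r)\to d(s)\in(0,\infty).\tag{12}$$
Since $d$ is lower semicontinuous, the interval between $r$ and $s$ is eventually $2$-good. By the claim and Lebesgue's differentiation theorem, the last three terms are $o(|r-s|)$ for a.e. $s\in D$. So the formula in (ii) holds for limits subject to (12).

At a.e. $s\in D$, condition (12) holds along a set of density one at $s$. This follows from the density theorem on $B$ and from approximate continuity of $d$ on $A\cap D$. This proves (ii).

**(iii)** Write $\Lambda(s,r)=\Lambda_1+\Lambda_2+\Lambda_3$, with all forces evaluated at $s$:
$$\Lambda_1=\langle\nu,\zeta\rangle,\qquad\Lambda_2=\mathscr Y(z,\Delta p)-\langle\sigma|\Delta p\rangle+\langle g,\Delta p\rangle,\qquad\Lambda_3=d\,|\Delta q|-\langle f,\zeta\rangle-\langle g,\Delta p\rangle .$$
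On $B$, the terms containing $f$, $g$ or $d$ are zero. Each $\Lambda_i$ is nonnegative. For $\Lambda_1$ this is because $\nu\ge0$. For $\Lambda_2$ it follows from $\sigma_D-g\in K(z)$ and Lemma 8. For $\Lambda_3$ it is the Cauchy–Schwarz inequality.

Suppose that $G$ is constant. By (ii), for a.e. $s\in D$ each $\Lambda_i$ is $o(|r-s|)$ along a set of density one at $s$. The three rules follow.

* $\Lambda_1$ is monotone in $r$ on each side of $s$. Hence it is $o(|r-s|)$ without restriction on $r$. This is (R1).
* For $s\in B$, moving $r$ to $r'$ on the same side of $s$ changes $\Lambda_2$ by at most $C\|p(r)-p(r')\|_1$, by (4). Since $\operatorname{Var}(p;0,\cdot)$ is differentiable a.e., the restriction on $r$ can again be removed. This is (R2).
* For a.e. $s\in A\cap D$, the statement for $\Lambda_3$ gives $d\,|q'|=\langle g,p'\rangle-\langle f,z'\rangle$. This is the equality case of Cauchy–Schwarz, which is (R3).

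Conversely, assume (R1)–(R3). Since $\mathscr Y(z,g)=\langle\sigma_D-g,g\rangle$, they imply $\Lambda(s,r)=o(|r-s|)$ for a.e. $s$. Fix $\delta>0$. The sets
$$E_j=\{s\in D:\ \Lambda(s,r)\le\delta|r-s|\text{ whenever }|r-s|<1/j\}$$
cover almost all of $[0,S]$.

The graphs of $d$ over $E_j\cap A$ and over $E_j\cap B$ have only countably many isolated points. So a.e. $s\in E_j$ is a limit of points $r\in E_j\setminus\{s\}$ that satisfy (12). By the proof of (ii), $G'\le\delta$ a.e. Since $\delta$ is arbitrary and $G$ is nondecreasing and absolutely continuous, $G$ is constant. ∎

## 6. Existence

By (A1)–(A3), along every path
$$F+\mathscr D\ge c_1\big(\|e\|^2+\|\nabla z\|^2+\operatorname{Var}(p;0,s)\big)-C\tag{13}$$
for some $c_1>0$. The work of the loading is at most $C\sup\|e\|$. So each energy inequality below gives bounds that are independent of the viscosity and of the time step.

### 6.1 The incremental problem

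Let $\varepsilon\ge0$, $\tau=T/M$ and $t_i=i\tau$. Given $q_{i-1}$ and $r\in(0,\tau]$, minimize
$$F(q)+\mathscr H(z,p-p_{i-1})+\frac\varepsilon{2r}|q-q_{i-1}|^2\tag{14}$$
subject to
$$(u,e,p)\in\mathcal A(w(t_i)),\qquad0\le z\le z_{i-1},\qquad m=m_{i-1}+h(p-p_{i-1}).$$
A minimizer $\tilde q(r)$ exists by the direct method. Here Theorem 1 treats $\mathscr Y(z,p-p_{i-1})$, and (Q) treats $\int b(z)\,dm_{i-1}$. The stress of a minimizer lies in $\Sigma$.

Let $\phi_i(r)$ be the minimum value, and put $q_i=\tilde q(\tau)$. Comparison with $q_{i-1}$, shifted by the increment of $w$, gives
$$\phi_i(r)\le F(q_{i-1})+\langle\sigma_{i-1},\Delta Ew\rangle+C\|\Delta Ew\|^2 .\tag{15}$$
The last terms add up to $o(1)$ as $\tau\to0$.

The interpolant $q_\tau$, equal to $q_i$ on $[t_i,t_{i+1})$, is a path. Its cumulated strain is $m_i$, and its dissipation is $\sum_{j\le i}\mathscr H(z_j,p_j-p_{j-1})$. Summing (15) and using (13) gives uniform bounds. By Helly's theorem and Lemma 7, a subsequence converges at every time to a path $q$. By dominated convergence, the discrete work converges to $\int_0^t\langle\sigma,E\dot w\rangle$.

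### 6.2 Proof of Theorem 3(i)

Let $\varepsilon>0$. We first show that
$$d(\tilde q(r))\le\frac\varepsilon r|\tilde q(r)-q_{i-1}| .\tag{16}$$
For $\pi\in L^2(\Omega;\mathbb M_D)$, the variation $(\tilde e-\delta\pi,\tilde p+\delta\pi)$ and subadditivity of $Y$ give $d_p\le\frac{\varepsilon\mu}r\|\tilde p-p_{i-1}\|$.

For the damage variable, extend $\mathbb C$ and $b$ as constants to $z<0$, and extend $W$ affinely. By (A1) and (A2) these extensions are $C^1$, and replacing $z$ by $z^+$ does not increase $F$. Now compare with $(\tilde z-\delta\varphi)^+$, where $\varphi\ge0$. Since $H$ is nondecreasing in $z$, we obtain $d_z\le\frac\varepsilon r\|\tilde z-z_{i-1}\|$. This proves (16).

We next use De Giorgi's variational interpolation [3, §3.1]. The function $\phi_i$ is nonincreasing. Using $\tilde q(r)$ as a competitor at nearby values of $r$, we find at each point of differentiability that
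$$-\phi_i'(r)=\frac\varepsilon{2r^2}|\tilde q(r)-q_{i-1}|^2\ge\frac{d(\tilde q(r))^2}{2\varepsilon}.$$
Moreover, $\phi_i(\tau)+\int_0^\tau(-\phi_i')\,dr$ is bounded by the right side of (15). Sum these inequalities over $i$, and let $\tau\to0$.

The bound on $\sum_i|q_i-q_{i-1}|^2/\tau$ gives $(z,p-p_0)\in H^1(0,T;L^2)$, and this sum is lower semicontinuous in the limit. By (15), $|\tilde q(r)-q_{i-1}|^2\le C\tau/\varepsilon$, so the last part of Lemma 7 applies to the states $\tilde q$. Lemma 7 and Fatou's lemma now give (1).

Every viscous solution is an admissible curve, and (1) can be written as
$$G(t)+\frac1{2\varepsilon}\int_0^t(\varepsilon|\dot q|-d)^2\le G(0).$$
By Theorem 2(i), $G$ is constant and $d=\varepsilon|\dot q|$ a.e. Theorem 2(iii) gives (R1), and it gives the two equations on $A$. On $B$, both sides of these equations vanish a.e. ∎

### 6.3 Proof of Theorem 3(ii)

By (1) and (13), the lengths $s_k(T)$ are bounded. After reparametrization, $t_k$, $z_k$ and $p_k$ are $1$-Lipschitz in $\mathbb R$, $L^1$ and $\mathcal M_b$, and
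$$d_k|q_k'|\le1,\qquad\int_0^Sd_k^2\,t_k'\,ds\le C\varepsilon_k .\tag{17}$$
By Arzelà–Ascoli and Lemma 7, a subsequence converges at every $s$ to a path with the same Lipschitz bounds. The last part of Lemma 7 also gives $d(s)\le\liminf d_k(r_k)$ and $\sigma_k(r_k)\rightharpoonup\sigma(s)$ whenever $r_k\to s$.

Let $\ell>0$, and let $I$ be a finite union of compact intervals in the relatively open set $\{d>\ell\}$. By the preceding remark, $d_k>\ell$ on $I$ for large $k$. By (17), $t'=0$ a.e. on $I$, and $q$ is Lipschitz for $|\cdot|$ on each interval of $I$. Furthermore,
$$\int_I|q'|\le\liminf_k\int_{\{d_k>\ell\}}|q_k'| .$$
Exhaust $\{d>\ell\}$ by such sets, integrate in $\ell$, and use Fatou's lemma. Applied on $[0,s]$, this gives $J(s)\le\liminf J_k(s)$. So the limit is an admissible curve, and $t'=0$ a.e. on $A$.

To treat the work, write
$$\mathscr W_k(s)=\int_0^{t_k(s)}\big\langle\sigma_k(s_k(\tau)),E\dot w(\tau)\big\rangle\,d\tau .$$
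For all but countably many $\tau$, the set $t^{-1}(\tau)$ is a single point, and $s_k(\tau)$ converges to it. Dominated convergence and a change of variables give $\mathscr W_k(s)\to\mathscr W(s)$.

By lower semicontinuity, $G(s)\le G(0)$ for every $s$. Theorem 2(i) gives the opposite inequality, so the limit is a BV solution.

Equality forces each lower semicontinuous term to converge. In particular, $Q(z_k,e_k)$ and $\|\nabla z_k\|^2$ converge to their limit values. With (3), this gives the strong convergences. ∎

### 6.4 Proof of Theorem 4

Take $\varepsilon=0$ in §6.1. Lemma 7 and (15) give the inequality $\le$ in the energy balance.

Each $q_i$ is globally stable. This follows from minimality in (14), because $h$ and $H$ are subadditive and $H$ is nondecreasing in $z$.

To pass stability to the limit, fix $t$ and write $q_k\to q$ for the approximating states at that time. Consider a competitor $(u+v,e+\eta,p+\pi,\hat z)$, where $(v,\eta,\pi)\in\mathcal A(0)$ and $0\le\hat z\le z$. As in [15], put $\hat z_k=\min(\hat z,z_k)$. Stability of $q_k$ gives
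$$\begin{aligned}0\le{}&\langle\mathbb C(\hat z_k)\eta,e_k+\tfrac12\eta\rangle+\int\big(W(\hat z_k)-W(z_k)\big)+\mathscr Y(\hat z_k,\pi)+\tfrac12\|\nabla\hat z\|^2\\&-\tfrac12\big\langle(\mathbb C(z_k)-\mathbb C(\hat z_k))e_k,e_k\big\rangle-\tfrac12\|\nabla\max(\hat z,z_k)\|^2-\int\big(b(z_k)-b(\hat z_k)\big)\,dm_k .\end{aligned}$$
The first line converges, where we use (Q) for $\mathscr Y$. The three subtracted terms are lower semicontinuous, the last one by Lemma 7(b). The limit inequality is the global stability of $q$.

Finally, let $t_1<t_2$. Test stability at $t_1$ with $(u_2-\Delta w,e_2-\Delta Ew,p_2,z_2)$. Since $m_1+h(\Delta p)\le m_2$, we obtain
$$\Delta F+\Delta\mathscr D\ge\langle\sigma_2,\Delta Ew\rangle-C\|\Delta Ew\|^2 .$$
By Lemma 7, $\sigma$ is weakly continuous wherever $\operatorname{Var}(p;0,\cdot)$ and $\int z$ are continuous, hence outside a countable set. Summing over partitions with vanishing mesh gives the inequality $\ge$. ∎

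## 7. The questions of Crismale, Lazzaroni and Rossi

### 7.1 Chain rule and differential characterization

Consider the model of [6] without applied forces. There $b=0$ and $\mu=1$. The space $H^1$ is replaced by $H^{\mathsf m}\Subset C(\overline\Omega)$, and $a$ by the corresponding nonlocal form. A barrier in $W$ keeps $z\ge z_*>0$ on energy sublevels. The damage dissipation is a multiple of $\int(z_0-z)$ and can be absorbed in $W$. On $[z_*,1]$, the tensor $\mathbb C'$ is Lipschitz and positive definite, so the bound on $\mathbb T$ in (A1) holds.

**Corollary 12.** *Theorem 2 holds in this setting for admissible curves with $z\ge z_*$, with no isotropy assumption on $\mathbb C$. In particular, the BV solutions of [6] satisfy (R1)–(R3).*

*Proof.* The conditions at $z=0$ were not used in Sections 4 and 5. The specific form of $a$ was used only in Steps 1–4 of Proposition 11. These steps are replaced by the following argument.

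Use (5) with $\varphi=\zeta_i$ at both endpoints. The terms $a(z_{i-1}+z_i,\zeta_i)$ telescope, so $\sum_i\int\zeta_i\,d(\lambda_{i-1}+\lambda_i)\le C$. By the compact embedding, $\max_i\|\zeta_i\|_\infty\to0$. Hence $\sum_{P_k}(N+N')\to0$.

Finally, $\mathscr D$ is the plastic dissipation integral of [6], by the Riemann sum approximation [11, Lemma 8.2] used there. So the energy balance of [6] says that $G$ is constant. ∎

### 7.2 The plastic viscosity is visible in the limit

**Theorem 13.** *There are data with a locally stable initial state, a matrix $M\in\mathbb M_D\setminus\{0\}$, and $\varepsilon$-viscous solutions on $[0,2]$, such that*
$$p_\varepsilon(t)\to P(\mu)M\qquad\text{as }\varepsilon\to0,\text{ for every }t\in(1,2],$$
*where $P$ is strictly decreasing in the viscosity ratio $\mu$. Such data exist with $H=0$, with $b=0$, and for the model of [6].*

*Proof.* Let $|\Omega|=1$, $\Gamma=\partial\Omega$, and $|M|=1$. Let $w(t,x)=tMx$ on $\Omega$, $z_0=1$ and $p_0=0$. Take
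$$\mathbb C(z)=(1+16z^2)\mathbb C_0,\qquad W(z)=\tfrac23(1-z^{24}),\qquad Y(z,\pi)=V(z)|\pi| .$$
Here $\mathbb C_0$ is isotropic and acts as the identity on $\mathbb M_D$. The function $V$ is smooth and nondecreasing, with $V=5$ on $[0,\frac34]$ and $V=20$ on $[\frac78,1]$. Choose either $H=Y$ and $b=0$, or $H=0$, $b=V$ and $h=|\cdot|$. For the model of [6], add a barrier to $W$ on $(0,\frac14)$; this does not affect the argument.

Put $y(z)=V(z)/(1+16z^2)$. Then
$$y\ge\tfrac{20}{17}\text{ on }[\tfrac78,1],\qquad y>\tfrac14\text{ on }[0,1],\qquad y(\tfrac34)=\tfrac12,\qquad y>2\text{ on }[0,\tfrac3{10}].$$
Spatially homogeneous viscous solutions, with $p=\rho M$, are obtained from the system
$$\varepsilon\mu\dot\rho=(1+16z^2)\big(t-\rho-y(z)\big)^+,\qquad\varepsilon\dot z=-X^+,\qquad X=16z\big((t-\rho)^2-z^{22}\big)+b'(z)\rho .$$

For $t\le1$ the solution is $z=1$, $\rho=0$. The elastic strain $t-\rho$ increases at unit rate whenever it is at most $y(z)$. So for $t\ge1$ we always have $t-\rho\ge\frac14$, and we have $t-\rho\ge\min(t,\frac{20}{17})$ while $z>\frac78$.

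These bounds pass to any limit curve. Such a curve is a BV solution by Theorem 3, or by [6] for the model of that paper. Since $(7/8)^{22}<1/16$, the limit satisfies $X>0$ whenever $t\ge1$, $z\ge\frac14$ and $(t,z)\ne(1,1)$. Time is frozen where $X>0$. Hence $z$ falls from $1$ to $\frac14$ at time $t=1$.

By (R3), during this jump $\rho$ is a function of $z$ that solves
$$-\frac{d\rho}{dz}=\frac1\mu\Phi(z,\rho),\qquad\rho(\tfrac78)=0,\qquad\Phi=\frac{(1+16z^2)(1-\rho-y(z))^+}{X|_{t=1}} .$$
The function $\Phi$ is nonnegative and Lipschitz on $[\frac14,\frac78]\times[0,\frac34]$. Call the solution $\rho_\mu$, and put $P(\mu)=\rho_\mu(\frac14)$. Once $z_\varepsilon\le\frac3{10}$, there is no further plastic flow for $t\le2$. Hence $\rho_\varepsilon(t)\to P(\mu)$ for every $t\in(1,2]$.

Since $y(\frac34)<1$, the function $\Phi$ does not vanish identically along any $\rho_\mu$. For $\mu<\mu'$, the difference $v=\rho_\mu-\rho_{\mu'}$ satisfies
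$$-\frac{dv}{dz}=k(z)v+\Big(\frac1\mu-\frac1{\mu'}\Big)\Phi(z,\rho_{\mu'}),\qquad v(\tfrac78)=0,$$
with $k$ bounded. Hence $v(\frac14)>0$, that is, $P(\mu)>P(\mu')$. ∎

The constant $P_0=1-\min y$ solves the same differential equation, so $P(\mu)<P_0$ for every $\mu>0$ by uniqueness. In the solution concept of [5], the constraint $\sigma_D\in K(z)$ holds throughout a jump, which forces $\rho$ to reach $P_0$ along a homogeneous transition. The solutions of [6] therefore differ from those of [5], and the difference persists after the jump.
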